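\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dfn}[1]{{\bf #1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\bbm}{\begin{bmatrix}}
\newcommand{\ebm}{\end{bmatrix}}
\newcommand{\bpm}{\begin{pmatrix}}
\newcommand{\epm}{\end{pmatrix}}

\title[Free plurisubharmonicity from a single center]{Realizing free
plurisubharmonic functions from a single center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pascoe's theorem that a uniformly real analytic free
function which is plurisubharmonic near the origin is, on its whole connected
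domain and in an essentially unique way, a convex function of an analytic
function. The realization is built once, at the origin, and is never
recentered. Tensoring with an idempotent and applying Pringsheim's theorem shows
that it cannot degenerate inside the domain. Evaluating it on Toeplitz matrices
then bounds its Taylor coefficients. We include a proof of the free monodromy
theorem.
\end{abstract}

\maketitle

\section{Introduction}

A smooth real function on an open subset of $\C^n$ is \dfn{plurisubharmonic} if
its Laplacian along every complex line is nonnegative. Composing a convex
function with an analytic map gives an example. Pascoe \cite{Pas} proved that,
among uniformly real analytic functions of noncommuting variables, there are no
other examples, and that the decomposition is global. The purpose of this note
is to prove his theorem more simply.

\subsection{Free noncommutative functions}
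We identify the finite dimensional space of variables with $\C^d$, and put
$\|Z\|=\max_i\|Z_i\|$ for $Z\in M_n(\C)^d$. A \dfn{free set} is a set
$D\subseteq\bigcup_n M_n(\C)^d$ closed under direct sums and unitary
conjugation. It is \dfn{open}, or \dfn{connected}, if every level
$D_n=D\cap M_n(\C)^d$ is. It is \dfn{uniformly open} if for each $X\in D$ it
contains balls of one fixed radius about all the points $I_N\otimes X$.

A \dfn{free function} with values in a space of operators $R$ maps $D_n$ into
$M_n(\C)\otimes R$ and respects direct sums and unitary conjugation. It is
\dfn{analytic}, or \dfn{real analytic}, if it is so at each level, and
\dfn{coanalytic} if its adjoint is analytic. A real analytic free function $f$
is \dfn{uniformly real analytic} if for each $X\in D$ there are $\epsilon>0$ and
$M\geq1$ such that, for all $N$,
\begin{equation}\label{unif}
 \|Z-I_N\otimes X\|<\epsilon\quad\Longrightarrow\quad Z\in D\ \text{ and }\
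 \|f(Z)\|\leq M.
\end{equation}
This holds in particular when $f$ has a uniformly convergent power series about
each point. By compactness, one pair $\epsilon,M$ serves for all $X$ on a given
path. A self-adjoint $f$ is \dfn{plurisubharmonic} on a set if, for all $Z$ in
that set and all $H$,
$$\Delta f(Z)[H]=\partial_\zeta\partial_{\bar\zeta}f(Z+\zeta H)\big|_{\zeta=0}
\geq0.$$

The Taylor series at $0$ of a real analytic free function has the form
$\sum c_\alpha Z^\alpha$. Here $\alpha$ runs over the words in
$z_1,\dots,z_d,z_1^*,\dots,z_d^*$, the coefficients are unique and independent
of the level, and $c_\alpha Z^\alpha$ means $Z^\alpha\otimes c_\alpha$. This is
standard (compare \cite{KS}). Indeed, the term of degree $k$ is $q(Z,Z^*)$, where
$q(Z,W)$ is a polynomial in the matrix entries. The map $q$ respects direct sums
and unitary conjugation, hence similarities, because $U(n)$ is Zariski dense in
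$GL_n(\C)$. A map of bounded degree with these properties is a noncommutative
polynomial \cite[Theorem 6.1]{KVV}.

Plurisubharmonic free polynomials were classified by Greene, Helton and Vinnikov
\cite{GHV} and by Greene \cite{Gre}. Dym, Helton, Klep, McCullough and
Vol\v{c}i\v{c} \cite{DHKMV} treated rational functions, using the realization
theory of convex functions from \cite{HMV}. The general result is
\cite[Theorem 1.1]{Pas}.

\begin{theorem}[Pascoe]\label{main}
Let $D$ be a connected uniformly open free set containing $0$, and let $\KK$ be
a Hilbert space. Let $f$ be a self-adjoint $\BB(\KK)$-valued uniformly real
analytic free function on $D$ which is plurisubharmonic on some open free set
$\Omega\subseteq D$ containing $0$. Then $f$ is plurisubharmonic on $D$.
Moreover, there are Hilbert spaces $\HH^\pm$ and free functions on $D$,
$$g\in\BB(\KK),\qquad v^\pm\in\BB(\KK,\HH^\pm),\qquad T\in\BB(\HH^-,\HH^+),$$
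with $g,v^+,T$ analytic and $v^-$ coanalytic, such that:
\begin{enumerate}
\item $\|T(Z)\|<1$ for all $Z\in D$.
\item $T,v^+,v^-$ vanish at $0$.
\item On $D$,
\begin{equation}\label{real}
 f=\RE g+\bbm v^+\\ v^-\ebm^*\bbm 1&-T\\ -T^*&1\ebm^{-1}\bbm v^+\\ v^-\ebm .
\end{equation}
\item Suppose $\hat g,\hat v^\pm,\hat T$ are functions of the same kinds, with
Hilbert spaces $\hat\HH^\pm$, which satisfy {\rm(2)} and satisfy \eqref{real}
near $0$. Then $\hat g=g+iC$ for a self-adjoint constant $C$. After isometric
identifications $\HH^\pm\subseteq\hat\HH^\pm$, we have
$\hat v^\pm=v^\pm\oplus0$ and $\hat T=T\oplus J$ for some function $J$.
\end{enumerate}
\end{theorem}

The only earlier proof we know is that of \cite{Pas}, whose arXiv numbering we
use. (The later paper \cite{Pas26} takes the theorem as an input.) That proof
constructs a new realization at each matrix point along a path. Each one is
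translated back, returned to the form \eqref{real} by ten block resolvent
identities, and matched with the previous one by uniqueness and compatibility
with amplification \cite[3.5--3.10]{Pas}. A separate argument spreads
plurisubharmonicity through the domain \cite[3.4]{Pas}.

We replace all of these steps by two evaluations of the realization at $0$.
\begin{itemize}
\item Passing from $Z$ to
$\left(\begin{smallmatrix}Z&tZ\\0&0\end{smallmatrix}\right)$ multiplies $TT^*$
by $1+t^2$. Since $D$ is open, Pringsheim's theorem keeps $\|T\|$ away from $1$
(Lemma \ref{barrier}).
\item While $\|T\|<1$, a bound on $f$ is an upper bound on the real part of one
analytic function $F$, whose entries are $g/2,v^+,(v^-)^*,T$. On a Toeplitz
matrix, this bounds all the Taylor coefficients of $F$ (Lemma \ref{toeplitz}).
\end{itemize}
So $F$ continues along every path, and plurisubharmonicity is read off at the
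end.

Several ingredients are borrowed. The Hilbert spaces, the operators $T_\omega$
and the uniqueness argument are those of \cite[Lemma 3.3]{Pas}, in the spirit of
\cite{PTD}. Testing the Hessian at a direct sum in an off-diagonal direction
comes from \cite{DHKMV,Pas}. Backward shifts were used to exclude hidden
singularities of rational realizations in \cite{KVV09,Vol}. Writing a
realization as a matrix inequality is as in \cite{HMV}, and the Toeplitz bound is
the classical one of Carath\'eodory and Toeplitz. What we add is the continuation
argument, together with direct proofs of positivity and boundedness adapted to
it. No result of \cite{Pas} is assumed.

\section{Free universal monodromy}

The next theorem is \cite[Theorem 2.1]{Pas}. We give an infinitesimal form of
Pascoe's second proof. Augat \cite{Aug} uses a similar computation for line
integrals.

\begin{theorem}[Pascoe]\label{mono}
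Let $D$ be an open connected free set, and let $F$ be an analytic free function
on a nonempty open free set $U\subseteq D$. If $F$ continues analytically along
every path in $D$ starting in $U$, then $F$ extends to an analytic free function
on $D$.
\end{theorem}

\begin{proof}
Differentiating unitary equivariance gives $F'(Z)[ZA-AZ]=F(Z)A-AF(Z)$ for
skew-adjoint $A$, and so for all $A$ by complex linearity. In particular, for
$X,Y\in U$ and any matrix $\Gamma$ of the appropriate size,
$$F'(X\oplus Y)\bbm 0&X\Gamma-\Gamma Y\\0&0\ebm
 =\bpm 0&F(X)\Gamma-\Gamma F(Y)\\0&0\epm .$$
Let $\gamma_1,\gamma_2$ be paths starting in $U$, along which $F$ continues to
germs $F_1,F_2$. The identity persists if we continue its left side along
$\gamma_1\oplus\gamma_2$. Hence, at the endpoints $X$ and $Y$,
$$X\Gamma=\Gamma Y\quad\Longrightarrow\quad F_1(X)\Gamma=\Gamma F_2(Y).$$
Taking $\Gamma=I$ shows that the continuation is single valued. Taking unitaries
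and coordinate inclusions shows that it is free. This defines $F$ on the levels
which meet $U$. For $Y$ at any other level, choose $m$ with $U_m\neq\emptyset$.
Then $F(I_m\otimes Y)$ commutes with $M_m(\C)\otimes I$, so it has the form
$I_m\otimes F(Y)$. This defines $F(Y)$, and the implication above is inherited.
\end{proof}

\section{Plurisubharmonic functions}

Let $f=\sum c_\alpha Z^\alpha$ be as in Theorem \ref{main}. The word $\alpha^*$
is obtained by reversing $\alpha$ and exchanging $z_i$ with $z_i^*$, so that
$c_{\alpha^*}=c_\alpha^*$. Let $W^+$ be the set of words beginning with an
unstarred letter, and $W^-$ the set of words beginning with a starred letter.
The symbol $\omega$ always denotes a nonempty word with no stars.

\subsection{The formal realization}

\subsubsection{The middle matrix}
One evaluation of the Hessian gives both the positivity we need and the
extension of the backward shifts of $f$ to $D$.

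\begin{lemma}\label{middle}
Fix a sign. For $\alpha,\beta\in W^\pm$, the series
$\sum_\eta c_{\alpha^*\eta\beta}Z^\eta$ is, at each level $n$, the Taylor series
at $0$ of a real analytic function $f_{\alpha,\beta}$ on $D_n$. For $Z\in\Omega$,
the finite principal submatrices of
$[f_{\alpha,\beta}(Z)]_{\alpha,\beta\in W^\pm}$ are positive semidefinite.
\end{lemma}

\begin{proof}
Form a tree from the root $\emptyset$ and the words in $W^\pm$ of length at most
$\ell$, joining $\alpha$ to $\alpha x$ for each letter $x$. To this edge attach
the $d$-tuple whose only nonzero coordinate is the $i$th, equal to the matrix
unit $E_{\alpha,\alpha x}$ if $x=z_i$, and to $E_{\alpha x,\alpha}$ if
$x=z_i^*$. Let $H$ be the sum of these tuples over the edges at the root, and $X$
the sum over the other edges. Evaluate the series of $f$ at
$$E_{\emptyset,\emptyset}\otimes Z+(tX+\zeta H)\otimes I_n,
\qquad t\in\mathbb R,\ \zeta\in\C.$$
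The $(\alpha,\beta)$ block is a sum over walks from $\alpha$ to $\beta$. A step
away from the root reads the letter $x$ of its edge, and the reverse step reads
$x^*$. A walk may also pause at the root, reading any word $\eta$ with weight
$Z^\eta$. Entering and leaving the root have weights $\bar\zeta$ and $\zeta$, in
an order depending only on the sign. All other steps have weight $t$.

The coefficient of $\zeta\bar\zeta$ selects the walks which enter the root once
and leave it once. Those with the fewest factors of $t$ go straight down and
straight up, reading $\alpha^*\eta\beta$. Thus
$$\Delta f\big(E_{\emptyset,\emptyset}\otimes Z+tX\otimes I_n\big)
 [H\otimes I_n]_{\alpha,\beta}
 =t^{|\alpha|+|\beta|-2}\Big(\sum_\eta c_{\alpha^*\eta\beta}Z^\eta+O(t)\Big)$$
as Taylor series at $(Z,t)=(0,0)$. Since $Z\oplus0\in D$ for $Z\in D_n$, the left
side is real analytic near $D_n\times\{0\}$. Let $f_{\alpha,\beta}(Z)$ be its
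coefficient of $t^{|\alpha|+|\beta|-2}$. Because $D_n$ is connected, this does
not depend on $\ell$, and the lower coefficients vanish on $D_n$. If
$Z\in\Omega$, the Hessian is positive semidefinite for small $t$. Delete the row
and column of the root, multiply on both sides by
$\operatorname{diag}(t^{1-|\alpha|})$, and let $t\to0$.
\end{proof}

\subsubsection{The construction}
Taking $Z=0$ shows that the two matrices $[c_{\alpha^*\beta}]_{\alpha,\beta\in
W^\pm}$ are positive semidefinite. So they are Gram matrices: there are Hilbert
spaces $\HH^\pm$ and operators $Q_\alpha\in\BB(\KK,\HH^\pm)$, $\alpha\in W^\pm$,
whose ranges span dense subspaces $\EE^\pm$, with
\begin{equation}\label{gram}
 Q_\alpha^*Q_\beta=c_{\alpha^*\beta}\qquad(\alpha,\beta\text{ of the same sign}).
\end{equation}
For $\alpha\in W^+$ and $\beta\in W^-$ we have
$Q_\alpha^*Q_{\omega\beta}=c_{\alpha^*\omega\beta}=Q_{\omega^*\alpha}^*Q_\beta$.
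Therefore the rules
\begin{equation}\label{shift}
 T_\omega Q_\beta=Q_{\omega\beta},\qquad T_\omega^*Q_\alpha=Q_{\omega^*\alpha}
\end{equation}
give well defined, mutually adjoint linear maps between $\EE^-$ and $\EE^+$.
Define formal series
\begin{gather*}
 g=c_\emptyset+2\sum_\omega c_\omega Z^\omega,\qquad
 T=\sum_\omega T_\omega Z^\omega,\\
 v^+=\sum_\omega Q_\omega Z^\omega,\qquad
 v^-=\sum_\omega Q_{\omega^*}Z^{\omega^*}.
\end{gather*}

\begin{lemma}\label{formal}
These series have the following properties.
\begin{enumerate}
\item Formula \eqref{real} holds as an identity of formal series.
\item For $x,y\in\C^n\otimes\EE^+$, the series
$\langle(1-T(Z)T(Z)^*)^{-1}x,y\rangle$ is the Taylor series at $0$ of a real
analytic function $p(Z;x,y)$ on $D_n$. For $Z\in\Omega_n$ we have
$p(Z;x,x)\geq0$.
\item Each $T_\omega$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $u^\pm=\sum_{\alpha\in W^\pm}Q_\alpha Z^\alpha$. Split off from each word
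its longest initial run of unstarred letters or of starred letters. By
\eqref{gram} and \eqref{shift},
\begin{equation}\label{system}
\begin{gathered}
 u^+=v^++Tu^-,\qquad u^-=v^-+T^*u^+,\\
 f=\RE g+(v^+)^*u^++(v^-)^*u^-.
\end{gathered}
\end{equation}
Eliminating $u^\pm$ gives \eqref{real}.

(2) The words $\omega_1\omega_2^*\cdots\omega_{2k-1}\omega_{2k}^*$ with $k\geq1$
are exactly the words $z_i\eta z_j^*$, each occurring once. So for
$\alpha,\beta\in W^+$,
$$Q_\alpha^*(1-TT^*)^{-1}Q_\beta
 =Q_\alpha^*Q_\beta+\sum_{i,j}Z_i\,f_{z_i^*\alpha,\,z_j^*\beta}(Z)\,Z_j^*.$$
Both claims now follow from Lemma \ref{middle}. Since $p$ is determined by its
Taylor series, it is sesquilinear in $x,y$.

(3) For $\omega=z_{i_1}\cdots z_{i_k}$, let
$Y_i=\delta\sum_{j:\,i_j=i}E_{j-1,j}\in M_{k+1}(\C)$. Choose $\delta>0$ so that
$tY\in\Omega$ for $|t|\leq1$. The tuple $Y$ is nilpotent, so
$A(t)=1-T(tY)T(tY)^*$ is a polynomial in $t$ acting on
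$\C^{k+1}\otimes\EE^+$. For $x$ in this space,
$$0\leq p\big(tY;A(t)x,A(t)x\big)=\langle x,A(t)x\rangle\qquad(|t|\leq1),$$
because the two sides of the equality are real analytic in $t$ and have the same
Taylor series at $0$. Thus $T(Y)^*$ is a contraction. Its corner block is
$\delta^kT_\omega^*$, so $T_\omega^*$ and $T_\omega$ are bounded.
\end{proof}

\subsection{The global realization}
Collect the components into one series in unstarred letters, with coefficients
in $\BB(\KK\oplus\HH^+\oplus\HH^-)$, and abbreviate the factors in \eqref{real}:
$$F=\bbm g/2&0&(v^-)^*\\ v^+&0&T\\ 0&0&0\ebm,\qquad
 v=\bbm v^+\\ v^-\ebm,\qquad G=\bbm 1&-T\\ -T^*&1\ebm .$$
At any point where $\|T\|<1$ and \eqref{real} holds, we have $G>0$ and
\begin{equation}\label{lmi}
 \bbm f&0\\0&1\ebm-(F+F^*)=\bbm v^*G^{-1}v&-v^*\\ -v&G\ebm\geq0 .
\end{equation}

\subsubsection{Contractivity persists}
We use \dfn{Pringsheim's theorem} \cite[\S7.21]{Tit}: a power series with
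nonnegative coefficients and radius of convergence $r\in(0,\infty)$ has a
singularity at the point $r$.

\begin{lemma}\label{barrier}
Let $L\subseteq M_n(\C)^d$ be a complex linear subspace. Suppose that the
restriction of the series $F$ to $L$ is the Taylor series of an analytic germ at
$0$, and that this germ continues along a path $\gamma$ in $L\cap D_n$. Then
$\|T\|<1$ and \eqref{real} hold along $\gamma$.
\end{lemma}

\begin{proof}
For real $t$ let $e_t=\left(\begin{smallmatrix}1&t\\0&0\end{smallmatrix}\right)$.
Since $e_0\otimes Z=Z\oplus0$, there is a $\delta>0$ such that
$e_t\otimes Z\in D$ for all $Z$ on $\gamma$ and $|t|\leq\delta$. As $e_t$ is
idempotent, $T(e_t\otimes Z)=e_t\otimes T(Z)$ as formal series. Also
$e_te_t^*=(1+t^2)\oplus0$. Hence, for $x\in\C^n\otimes\EE^+$,
\begin{equation}\label{dilate}
 p(e_t\otimes Z;\,x\oplus0,\,x\oplus0)
 =\big\langle\big(1-(1+t^2)T(Z)T(Z)^*\big)^{-1}x,x\big\rangle
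\end{equation}
near $(0,0)$ in $L\times\mathbb R$.

Suppose $\|T\|<1$ along $\gamma$ up to and including a point $Y$. Both sides of
\eqref{dilate} continue real analytically along this part of
$\gamma\times\{0\}$, so \eqref{dilate} holds at $Z=Y$ for small $t$. Put
$s=1+t^2$ and $P=T(Y)T(Y)^*$. The right side is then
$$\sum_{k\geq0}\langle P^kx,x\rangle s^k,$$
which has nonnegative coefficients and radius of convergence $r>1$. With
$t=\sqrt{s-1}$, the left side is real analytic at every
$s\in(1,1+\delta^2]$. Pringsheim's theorem therefore forces $r>1+\delta^2$. So
the spectral measure of $P$ at $x$ is supported in $[0,(1+\delta^2)^{-1}]$. Such
vectors $x$ are dense, and we conclude that
$$\|T(Y)\|^2\leq(1+\delta^2)^{-1}.$$

Thus the continuous function $\|T\|$, which starts at $0$, never reaches $1$
along $\gamma$. Both sides of \eqref{real} are then real analytic along $\gamma$,
and they agree near $0$ by Lemma \ref{formal}(1).
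\end{proof}

\subsubsection{A Toeplitz estimate}

\begin{lemma}\label{toeplitz}
For some $\epsilon>0$, the series $F$, grouped by degree, converges to an
analytic free function on $\{\|Z\|<\epsilon\}$. This function continues
analytically along every path in $D$ starting at $0$.
\end{lemma}

\begin{proof}
Let $\gamma:[0,1]\to D_n$ run from $0$ to $Y$, and let $\epsilon,M$ satisfy
\eqref{unif} at every point of $\gamma$. We treat two cases together:
\begin{enumerate}
\item[(a)] $\gamma\equiv0$, and $F$ is only a formal series;
\item[(b)] $F$ converges near $0$ at every level and continues along $\gamma$.
\end{enumerate}
Let $F_k(Y,H)$ be the term of degree $k$ in $H$ in the expansion of $F(Y+H)$. We
claim that
\begin{equation}\label{coef}
 \|F_k(Y,H)\|\leq M+2\|F(Y)\|\qquad(k\geq1,\ \|H\|<\epsilon).
\end{equation}

Let $S$ be the $N\times N$ matrix with ones on the superdiagonal and zeros
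elsewhere. Let $L$ be the space of tuples $I_N\otimes X+S\otimes K$, with $X=0$
in case (a) and $X$ arbitrary in case (b). Expanding word by word gives, near $0$
in $L$,
\begin{equation}\label{jet}
 F(I_N\otimes X+S\otimes K)=\sum_{k<N}S^k\otimes F_k(X,K).
\end{equation}
The right side is a polynomial in $K$. So it continues $F|_L$ along the path
$\tau\mapsto I_N\otimes\gamma(\tau)+\tau S\otimes H$, which lies in $D$ by
\eqref{unif}. By Lemma \ref{barrier}, \eqref{lmi} and \eqref{unif}, we have
$M-F-F^*\geq0$ at the end of this path. By \eqref{jet}, this is a block Toeplitz
matrix with diagonal blocks $M-F(Y)-F(Y)^*$ and with $-F_k(Y,H)$ on the $k$th
superdiagonal. Its positivity, for $N>k$, gives \eqref{coef}.

By \eqref{coef} and homogeneity, $\sum_kF_k(Y,H)$ converges locally uniformly for
$\|H\|<\epsilon$. Case (a) now proves the first assertion. Given any path, apply
case (b) to its initial segments. Every germ reached extends to a ball of the
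same radius $\epsilon$, so we reach the end of the path in finitely many steps.
\end{proof}

\subsubsection{Globalization}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{toeplitz} and Theorem \ref{mono}, $F$ extends to an analytic free
function on $D$. Its entries define $g,v^\pm,T$. Statement (2) holds by
construction. Statements (1) and (3) are Lemma \ref{barrier} with $L=M_n(\C)^d$.

To see that $f$ is plurisubharmonic, fix $Z_0\in D_n$ and $h\in\C^n\otimes\KK$.
Put $y=G(Z_0)^{-1}v(Z_0)h$ and $\xi=h\oplus y$. By \eqref{lmi}, the function
$$Z\mapsto\langle f(Z)h,h\rangle+\|y\|^2-2\RE\langle F(Z)\xi,\xi\rangle$$
is nonnegative and vanishes at $Z_0$. So its Laplacian at $Z_0$ along any complex
line is nonnegative. The last term is pluriharmonic, whence
$\langle\Delta f(Z_0)[H]h,h\rangle\geq0$.

For (4), let $\hat u=\hat G^{-1}\hat v$, so that \eqref{system} holds with hats.
Its first line shows that $\hat u^\pm=\sum_{\alpha\in W^\pm}\hat Q_\alpha
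Z^\alpha$, that $\hat Q_\omega$ and $\hat Q_{\omega^*}$ are the coefficients of
$\hat v^+$ and $\hat v^-$, and that \eqref{shift} holds with hats. Its second
line shows that $\RE\hat g=\RE g$, and that \eqref{gram} holds with hats when
$\alpha$ is a single run $\omega$ or $\omega^*$. For $\alpha\in W^-$ and
$\beta\in W^+$,
$$\hat Q_{\omega\alpha}^*\hat Q_\beta=\hat Q_\alpha^*\hat T_\omega^*\hat Q_\beta
 =\hat Q_\alpha^*\hat Q_{\omega^*\beta},$$
and likewise with the signs reversed. By induction on the number of runs,
\eqref{gram} holds with hats in general. Hence $Q_\alpha h\mapsto\hat Q_\alpha h$
defines isometries $V^\pm:\HH^\pm\to\hat\HH^\pm$, and
$$\hat v^\pm=V^\pm v^\pm,\qquad \hat TV^-=V^+T,\qquad \hat T^*V^+=V^-T^*.$$
These identities, and $\RE\hat g=\RE g$, hold as series at $0$, and so hold on
$D$ by connectedness. They say that $\hat v^\pm=v^\pm\oplus0$,
$\hat T=T\oplus J$ and $\hat g=g+iC$.
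\end{proof}

\section{Questions}

The argument suggests two questions.
\begin{enumerate}
\item Uniformity enters only in Lemma \ref{toeplitz}, which uses the radius
$\epsilon$ and the upper bound $f\leq M$. Does Theorem \ref{main} hold when $D$
is merely open and $f$ is merely real analytic at each level? Compare
\cite[Question 6]{Pas}.
\item The origin supplies both the normalization of the realization and the
points $e_t\otimes Z$. What should replace it when $D$ has no scalar point?
\end{enumerate}

\end{document}
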